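\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\Bk}{\mathbf k}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CI}{\mathcal I}
\newcommand{\CE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\re}{Re}

\title[Igusa zeta functions of theta divisors]{Igusa zeta functions of theta divisors, Macdonald polynomials and modifications of bundles}
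\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the local Igusa zeta functions of the theta divisor on the stack of $G$-bundles on the projective line. The group $G$ is any split reductive group with irreducible root system, and the ground field is any non-archimedean local field. The answer is a Fourier coefficient of the Macdonald--Cherednik weight function, where $t$ is the size of the residue field, $q=t^{-s-h}$ and $h$ is the dual Coxeter number. Combined with Mellit's count of nilpotent matrices, this expresses every structure constant of the Macdonald polynomials through integrals of powers of the theta function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question}
Mellit \cite{M} computed the Poincar\'e polynomials of generic character varieties, confirming a prediction of \cite{HLRV}. Along the way he showed that a Macdonald polynomial is a weighted count of nilpotent matrices over a power series ring. He then asked for a parallel theory over arithmetic rings such as $\BZ_p$ \cite[\S1.6]{M}.

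That count does not describe the constant term scalar product, which is what defines Macdonald polynomials for a general root system. Nor does it describe the product of two Macdonald polynomials. We show that the constant term is itself a count, for every reduced irreducible root system and over every non-archimedean local field. It records how badly a random bundle on $\BP^1$ jumps on the special fiber. A formula for the product follows.

\subsection{Counting over local fields}
Let $K$ be a non-archimedean local field with ring of integers $O$, uniformizer $\pi$ and residue field $\Bk$. We put $t=|\Bk|$. Let $G$ be a split connected reductive group over $O$ with irreducible root system, and let $T\subset B=TU$ be a maximal torus and a Borel subgroup. Denote by $\Lambda$ the coroot lattice, by $\vartheta$ the highest root and by $\rho$ the half-sum of the positive roots. The dual Coxeter number is $h=1+\la\rho,\vartheta^\vee\ra$.

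Normalize the invariant form on $\Lambda$ by $(\vartheta^\vee,\vartheta^\vee)=2$. For a root $\alpha$ put $n_\alpha=(\alpha^\vee,\alpha^\vee)/2$ and $q_\alpha=q^{n_\alpha}$. The Macdonald--Cherednik weight function and the normalized constant term are
\begin{equation}\label{eq:weight}
\Delta=\prod_{\alpha>0}
\frac{(x^{\alpha^\vee};q_\alpha)_\infty\,(q_\alpha x^{-\alpha^\vee};q_\alpha)_\infty}
{(tx^{\alpha^\vee};q_\alpha)_\infty\,(tq_\alpha x^{-\alpha^\vee};q_\alpha)_\infty},
\qquad
\la f\ra=\frac{\CT(f\Delta)}{\CT(\Delta)}.
\end{equation}

Fix a representation $V$ of $G$, free of finite rank over $O$, whose Dynkin index $I=\frac12\sum_\chi\la\chi,\vartheta^\vee\ra^2$ is not zero. Here $\chi$ runs over the weights of $V$ with multiplicity. For $\kappa\in\Lambda$ let $E_\kappa$ be the $G$-bundle on $\BP^1_\Bk$ induced from $\CO(1)$ by $\kappa$. Suppose $E$ is a $G$-bundle on $\BP^1_O$ whose special fiber is some $E_\kappa$. Then the twisted associated bundle $V_E(-1)$ has Euler characteristic zero, so its determinant of cohomology has a canonical section. The zero locus of this section is the \emph{theta divisor}, the locus of non-trivial bundles. We put
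\[
|\theta|(E)=\bigl|H^1(\BP^1_O,V_E(-1))\bigr|^{-1/I},
\]
which means $0$ if the group is infinite. This is the $I$-th root of the absolute value of the canonical section.

\begin{thm}\label{thm:igusa}
Let $\kappa\in\Lambda$ be dominant. Let $S$ be a smooth scheme over $O$, let $\CE$ be a $G$-bundle on $\BP^1_S$, and let $\bar\sigma\in S(\Bk)$ be a point with $\CE_{\bar\sigma}\cong E_\kappa$ at which the Kodaira--Spencer map is surjective. Let $D\subset S(O)$ be the residue disk of $\bar\sigma$ with its uniform probability measure. Then for $\re s>0$
\[
\int_D|\theta|(\CE_\sigma)^s\,d\sigma=t^{\la\rho,\kappa\ra}\,\la x^\kappa\ra,
\qquad q=t^{-s-h}.
\]
\end{thm}

There is no restriction on the characteristic of $K$ or of $\Bk$.

Next we average over Hecke modifications of the trivial bundle. Let $y$ be the coordinate on $\BP^1$ and put
\[
A^+=O[[y]],\qquad A^-=O[y^{-1}],\qquad A=A^+[y^{-1}].
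\]
An element $g\in G(A)$ is the gluing function of a bundle on $\BP^1_O$, and we write $|\theta|(g)$ for the value of $|\theta|$ on that bundle. Let
\[
\omega_\mu=P_\mu(x;t^{-1})/P_\mu(t^\rho;t^{-1})
\]
be the normalized Hall--Littlewood polynomial.

\begin{thm}\label{thm:hecke}
Suppose the reduction of $g\in G(A)$ modulo $\pi$ lies in $G(\Bk[[y]])\,y^\mu\,G(\Bk[[y]])$ with $\mu\in\Lambda$ dominant. Then for $\re s>0$
\[
\int_{G(A^+)}|\theta|(gn)^s\,dn=\la\omega_\mu\ra,\qquad q=t^{-s-h}.
\]
\end{thm}

Now take $G=\GL_N$ with its standard representation, and $K=\Bk((\pi))$. Let $\lambda$ be a partition with at most $N$ parts and let $0\le u\le1$. Mellit's weights on nilpotent matrices with Jordan blocks $\lambda$ define a random matrix $g_\lambda\in G(A)$ depending on $u$; see Section~\ref{ssec:product}. For $|\lambda|=|\mu|+|\nu|$ consider the expectation
\[
Z^\lambda_{\mu\nu}(u,q)=\mathbb E\bigl[\,|\theta|(g_\mu g_\nu g_\lambda^{-1})^s\,\bigr],\qquad q=t^{-s-N},
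\]
where the three factors are independent. Define the structure constants of the Macdonald polynomials by $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}(q,t)P_\lambda$.

\begin{thm}\label{thm:product}
The function $Z^\lambda_{\mu\nu}$ is rational in $u$ and $q$ and can be restricted to the curve $u=q^{-1}$. We have
\[
f^\lambda_{\mu\nu}(q,t)=
\frac{P_\mu(t^\rho;q,t)\,P_\nu(t^\rho;q,t)}{P_\lambda(t^\rho;q,t)}\cdot
\frac{Z^\lambda_{\mu\nu}(q^{-1},q)}{Z^\lambda_{\lambda\varnothing}(q^{-1},q)}.
\]
\end{thm}

Since $t$ can be any prime power, this determines $f^\lambda_{\mu\nu}$.

\subsection{Earlier work}
Kapranov \cite{K2} studied modifications of bundles along a curve in a surface and found the affine Weyl group symmetry of the resulting generating functions. The weight function \eqref{eq:weight} and its constant term appear in the affine Gindikin--Karpelevich and Macdonald formulas \cite{BFK,BKP}. In a finite-dimensional flag variety, integrals of powers of the equations of Schubert divisors are matrix coefficients of intertwining operators, studied in \cite{BN,AMSS}. These are the closest results known to us.

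Among the tools below, Lemma~\ref{lem:rank one} is Kapranov's relation in the Hall algebra of $\BP^1$ \cite{K1}. Proposition~\ref{prop:characterization} is a form of the invariance of Cherednik's scalar product \cite{C,Mac3}. Modification along the special fiber is Langton's device \cite{L}.

\subsection{Plan of the paper}
Section~\ref{sec:ct} characterizes the constant term by four-term relations, one for each vertex of the affine Dynkin diagram. Section~\ref{sec:bundles} sets up random lifts of bundles from $\Bk$ to $O$. In Section~\ref{sec:modifications} we show that the averages of $|\theta|^s$ satisfy the same relations, which proves Theorem~\ref{thm:igusa}. Section~\ref{sec:macdonald} contains the proofs of the other two theorems.

\subsection{Main ideas}
Take $G=\GL_N$. Consider a random gluing matrix which modulo $\pi$ is upper triangular with diagonal $y^{d_1},\ldots,y^{d_N}$, where $\sum d_i=0$. Let $Z(d_1,\ldots,d_N)$ be the average of $|\theta|^s$. Counting extensions of two line bundles over $\Bk$ gives a relation for each pair of neighboring indices.

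Now conjugate by $\operatorname{diag}(\pi,1,\ldots,1)$ and move the first basis vector to the end. The new random matrix is of the same kind. The generic fiber of the bundle is unchanged, and $|\theta|$ changes by a known power of $t$. Therefore
\[
Z(d_1,\ldots,d_N)=t^{-sd_1}Z(d_2,\ldots,d_N,d_1).
\]
This closes the chain of relations into a circle and brings in the parameter $q$. For general $G$ the rotation is replaced by the parahoric subgroup attached to the affine vertex.

\subsection{What is not proved}
These results are local, and their scope is narrower than that of the main theorem of \cite{M}. They give no new Betti or Hodge numbers of character varieties, and they leave open Mellit's question about the archimedean places.

They also fall short of Stanley's positivity conjecture \cite{S} and of the inequality $f^\lambda_{\mu\nu}(q,t)\ge0$ for $0<q,t<1$. The function $Z^\lambda_{\mu\nu}$ is positive for $0\le u\le 1$ and $s>0$. But the curve $u=q^{-1}$ lies outside this region and is reached only by analytic continuation.

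\section{Constant terms}\label{sec:ct}

\subsection{Notations}
Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and put $\alpha_0=-\vartheta$. In $\Lambda\oplus\BZ\delta$ put
\[
a_0=\delta-\vartheta^\vee,\qquad a_i=\alpha_i^\vee\quad(i\ge1),
\]
and write $x^\delta=q$. We extend roots to $\Lambda\oplus\BZ\delta$ by $\la\alpha,\delta\ra=0$. The vectors $\alpha^\vee+jn_\alpha\delta$, $j\in\BZ$, form an affine root system with simple roots $a_0,\ldots,a_r$. Its simple reflections are $s_i\gamma=\gamma-\la\alpha_i,\gamma\ra a_i$. In these terms
\[
\Delta=\prod_{a>0}\frac{1-x^a}{1-tx^a}\in\BZ[t][[x^{a_0},\ldots,x^{a_r}]].
\]
The constant term $\CT$ keeps the monomials $x^{j\delta}$. Thus $\CT(\Delta)=1+O(q)$, and $\la x^\lambda\ra\in\BZ[t][[q]]$ for every $\lambda\in\Lambda$. In particular we may substitute any number for $t$.

\subsection{A characterization}
We extend any function $c:\Lambda\to\BR[[q^{1/I}]]$ by $c(\lambda+j\delta)=q^jc(\lambda)$.

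\begin{prop}\label{prop:characterization}
The function $c(\lambda)=\la x^\lambda\ra$ is the only function $\Lambda\to\BR[[q^{1/I}]]$ such that $c(0)=1$ and
\begin{equation}\label{eq:relation}
c(\lambda)+c(\lambda+(m-1)a_i)=t\,c(\lambda+a_i)+t\,c(\lambda+ma_i)
\end{equation}
whenever $0\le i\le r$ and $m=-\la\alpha_i,\lambda\ra\ge1$.
\end{prop}

\begin{proof}
The reflection $s_i$ permutes the positive roots other than $a_i$. Hence $(1-tx^{a_i})\Delta=(1-x^{a_i})\Delta_i$, where $\Delta_i$ is invariant under $s_i$. The polynomial
\[
(1-x^{a_i})\bigl(x^\lambda+x^{\lambda+(m-1)a_i}\bigr)
=\bigl(x^\lambda-x^{s_i\lambda}\bigr)-\bigl(x^{\lambda+a_i}-x^{s_i(\lambda+a_i)}\bigr)
\]
is anti-invariant, so its product with $\Delta_i$ has constant term zero. This is \eqref{eq:relation}.

For uniqueness, let $c$ be a solution of \eqref{eq:relation} with $c(0)=0$. If $\lambda\ne0$, then $m=-\la\alpha_i,\lambda\ra\ge1$ for some $i$. Relation \eqref{eq:relation} writes $c(\lambda)$ as a real linear combination of the values $c(\lambda+ja_i)$ with $1\le j\le m$. This is also true for $m=1$, when the relation reads $c(\lambda)=t\,c(\lambda+a_i)$. The $\Lambda$-component of $\lambda+ja_i$ is not longer than $\lambda$.

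Repeat this $n$ times, discarding terms whose $\Lambda$-component is zero. The remaining arguments have bounded $\Lambda$-component and differ from $\lambda$ by a sum of at least $n$ simple roots. So their $\delta$-components tend to infinity with $n$, and $c(\lambda)$ is divisible by every power of $q$.
\end{proof}

\section{Bundles over the ring of integers}\label{sec:bundles}

\subsection{Gluing}
We use the following facts from Bruhat--Tits theory \cite{BT}. There are smooth affine group schemes $\CI$ and $\CP_0,\ldots,\CP_r$ over $O$ with generic fiber $G_K$, attached to the fundamental alcove and to its walls. The special fiber of $\CP_i$ is an extension of a split reductive group $L_i$ by a split unipotent group. The group $L_i$ has maximal torus $T$ and roots $\pm\alpha_i$. Let $U_i\subset L_i$ be the root subgroup of $\alpha_i$.

There are maps $\CI\to\CP_i$ for all $i$, and $\CP_i\to G$ for $i\ge1$. For a flat $O$-algebra $C$, the group $\CI(C)$ is the preimage of $B(C/\pi)$ in $G(C)$. It is also the preimage of $(TU_i)(C/\pi)$ in $\CP_i(C)$. Consequently the compact group
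\[
J=\ker\bigl(\CI(A^+)\to T(\Bk[[y]])\bigr)
\]
is the preimage of $U(\Bk[[y]])$ in $G(A^+)$, and also of $U_i(\Bk[[y]])$ in $\CP_i(A^+)$. All compact groups carry their Haar probability measure.

Let $(\CP,L)$ be $(G,G_\Bk)$ or one of the pairs $(\CP_i,L_i)$. Let $M$ be a representation of $\CP$, finitely generated over $O$. For $g\in\CP(A)$ the complex
\begin{equation}\label{eq:complex}
g^{-1}(M\otimes yA^+)\oplus(M\otimes A^-)\longrightarrow M\otimes A
\end{equation}
computes the cohomology of the associated sheaf twisted by $\CO(-1)$. Let $\ell_M(g)\le\infty$ be the length of its cokernel. Thus $|\theta|(g)=t^{-\ell_V(g)/I}$.

Write $A_j=A/\pi^j$ and $A_j^\pm=A^\pm/\pi^j$. The cokernel of \eqref{eq:complex} is finitely generated, and its formation commutes with reduction. Hence for $\ell<j$ the condition $\ell_M(g)=\ell$ depends only on the class of $g$ in $\CP(A_j^+)\backslash\CP(A_j)/\CP(A_j^-)$.

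\subsection{Random lifts}
Let $\mathcal N$ be the kernel of the surjection $\CP(A^+)\to L(\Bk[[y]])$. With a formal variable $z$ and the convention $z^\infty=0$, put
\[
F_M(g)=\int_{\mathcal N}z^{\ell_M(gn)/I}\,dn\in\BR[[z^{1/I}]].
\]

\begin{lem}\label{lem:lift}
The series $F_M(g)$ depends only on the image of $g$ in
\[
L(\Bk[[y]])\backslash L(\Bk((y)))/L(\Bk[y^{-1}]).
\]
\end{lem}

\begin{proof}
We treat one coefficient at a time, so we may work modulo $\pi^j$. Let $\varphi$ be the corresponding indicator function on $\CP(A_j^+)\backslash\CP(A_j)/\CP(A_j^-)$.

For $C=A_j,A_j^+,A_j^-$ the map $\CP(C)\to L(C/\pi)$ is surjective; call its kernel $N(C)$. The congruence subgroups and a filtration of the unipotent radical give finite compatible filtrations of the groups $N(C)$, with quotients isomorphic to powers of the additive group $C/\pi$. Since $\Bk((y))=\Bk[[y]]+\Bk[y^{-1}]$, induction along the filtration gives
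\[
N(A_j)=N(A_j^+)\,N(A_j^-).
\]
The group $N(A_j)$ is locally compact, and it is unimodular because it is a torsion group. Its subgroup $N(A_j^-)$ is discrete. So the compact space $X=N(A_j)/N(A_j^-)$ has a unique $N(A_j)$-invariant probability measure. Since $\mathcal N$ acts transitively on $X$, this measure is the image of the Haar measure of $\mathcal N$.

Our coefficient is therefore $\int_X\varphi(gn)\,dn$. As a function of $g$ it is invariant on the left under $\CP(A_j^+)$ and on the right under $N(A_j)$. It is also invariant on the right under $\CP(A_j^-)$, because conjugation by this group acts on $X$ and preserves the unique invariant measure.
\end{proof}

From now on we also view $F_M$ as a function on $L(\Bk((y)))$. For $\CP=G$ it is the local Igusa zeta function:

\begin{lem}\label{lem:versal}
Let $S$ be smooth over $O$ and let $\CE$ be a $G$-bundle on $\BP^1_S$ whose Kodaira--Spencer map at $\bar\sigma\in S(\Bk)$ is surjective. Suppose $\CE_{\bar\sigma}$ is glued by the reduction $\bar g$ of $g\in G(A)$. Then the average of $|\theta|(\CE_\sigma)^s$ over the residue disk of $\bar\sigma$ equals $F_V(\bar g)$ at $z=t^{-s}$.
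\end{lem}

\begin{proof}
Given a lift of $\CE_{\bar\sigma}$ to $O/\pi^j$, its lifts to $O/\pi^{j+1}$ form a torsor under
\[
H=H^1(\BP^1_\Bk,\ad\CE_{\bar\sigma})
=\mathfrak g((y))\big/\bigl(\Ad(\bar g^{-1})\mathfrak g[[y]]+\mathfrak g[y^{-1}]\bigr),
\qquad\mathfrak g=\Lie G_\Bk.
\]
The lifts of $\sigma$ from $O/\pi^j$ to $O/\pi^{j+1}$ form a torsor under the tangent space of $S_\Bk$ at $\bar\sigma$, which surjects onto $H$ by assumption. The lifts of $n\in\mathcal N$ form a torsor under $\mathfrak g[[y]]$, which also surjects onto $H$. So both $\CE_\sigma$ and the bundle glued by $gn$ are built by choosing a uniformly random lift at each step. Hence they have the same distribution modulo every power of $\pi$.
\end{proof}

\subsection{Computation in rank one}
Let $L$ be a split reductive group over $\Bk$ with roots $\pm\alpha$, and let $U_\alpha$ be the root subgroup. For a function $F$ on $L(\Bk[[y]])\backslash L(\Bk((y)))/L(\Bk[y^{-1}])$ put
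\[
e(\lambda)=\int_{U_\alpha(\Bk[[y]])}F(y^\lambda v)\,dv.
\]

\begin{lem}\label{lem:rank one}
Suppose $m=-\la\alpha,\lambda\ra\ge1$, and put $e_j=t^{-j}e(\lambda+j\alpha^\vee)$. Then
\[
e_0+e_{m-1}=t\,e_1+t\,e_m.
\]
\end{lem}

\begin{proof}
The claim is equivalent to
\begin{equation}\label{eq:rank one}
e(\lambda)-e(\lambda+\alpha^\vee)=t^{1-m}\bigl(e(\lambda+m\alpha^\vee)-e(\lambda+(m-1)\alpha^\vee)\bigr).
\end{equation}
By the Birkhoff decomposition, each double coset which occurs contains some $y^\nu$ with $\nu\in\lambda+\BZ\alpha^\vee$. It is determined by the \emph{gap} $d=|\la\alpha,\nu\ra|$, which can be read off in $\PGL_2$. There $y^\lambda v$ glues the projectivization of a uniformly random extension
\[
0\to\CO\to E\to\CO(m)\to0.
\]
There are $t^{m-1}$ extension classes, and exactly one of them has gap $m$.

Let $0<j<m/2$ and $E=\CO(j)\oplus\CO(m-j)$. A nowhere vanishing section of $E$ is a pair of coprime binary forms of degrees $j$ and $m-j$, and there are $(t-1)(t^2-1)t^{m-1}$ such pairs. The quotient can be identified with $\CO(m)$ in $t-1$ ways. The group $\Aut E$ has order $(t-1)^2t^{m-2j+1}$ and acts freely on these data. So $(t^2-1)t^{2j-2}$ classes have middle term $E$. Thus the gap equals $d\equiv m\pmod 2$ with probability
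\[
t^{1-m}\quad\text{if }d=m,\qquad (t^2-1)t^{-d-1}\quad\text{if }0<d<m.
\]

For $m\ge3$, subtract the corresponding distribution for $m-2$. The difference is $t^{1-m}$ at $d=m$, is $-t^{1-m}$ at $d=m-2$, and is zero at all other $d>0$. Its total mass is zero, so it vanishes at $d=0$ as well. For $m=2$ the same description of the difference is immediate. The extensions on the right of \eqref{eq:rank one} always split and have gaps $m$ and $m-2$. This proves \eqref{eq:rank one} for $m\ge2$. For $m=1$ all the bundles have gap $1$ and both sides vanish.
\end{proof}

\section{Modifications along the special fiber}\label{sec:modifications}

\subsection{Change of lattice}
Choose a point $b$ in the interior of the wall $\la\vartheta,b\ra=1$ of the fundamental alcove. With $V_\chi$ denoting the weight spaces, put
\[
V'=\bigoplus_\chi\pi^{-\lfloor\la\chi,b\ra\rfloor}V_\chi\subset V\otimes K.
\]
This lattice is preserved by the integral points of $T$, and by the root elements with root $\alpha$ and valuation $j$ whenever $\la\alpha,b\ra+j\ge0$. The same holds over every unramified extension of $K$. Hence $V'$ is a representation of $\CP_0$. Both $V$ and $V'$ are representations of $\CI$. Put
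\[
\xi=\sum_\chi\lfloor\la\chi,b\ra\rfloor\,\chi,
\]
where the weights are counted with multiplicity.

\begin{lem}\label{lem:lattice}
We have $\la\xi,\vartheta^\vee\ra=I$. For $\lambda\in\Lambda$ and $g\in y^\lambda J$ we have
\[
\ell_V(g)=\ell_{V'}(g)+\la\xi,\lambda\ra.
\]
\end{lem}

\begin{proof}
The reflection in $\vartheta$ permutes the weights. It changes the sign of $\la\chi,\vartheta^\vee\ra$ and decreases $\la\chi,b\ra$ by the integer $\la\chi,\vartheta^\vee\ra$. Therefore
\[
\la\xi,\vartheta^\vee\ra=-\la\xi,\vartheta^\vee\ra+\sum_\chi\la\chi,\vartheta^\vee\ra^2,
\]
which is the first claim.

The vector bundles associated with $V$, $V'$ and $V\cap V'$ have the same generic fiber, and it has degree zero. So either all three lengths are infinite, or all three complexes \eqref{eq:complex} have finite cokernel and zero kernel. In the second case the Euler characteristic of the complex for $M$, measured by length, is $-\ell_M(g)$.

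The complex \eqref{eq:complex} is an exact functor of the representation $M$ of $\CI$. The composition factors of $V/(V\cap V')$ and $V'/(V\cap V')$ are characters $\chi$ of $T_\Bk$. For such a factor the complex is
\[
y^{1-\la\chi,\lambda\ra}\Bk[[y]]\oplus\Bk[y^{-1}]\to\Bk((y)),
\]
with Euler characteristic $\la\chi,\lambda\ra$. Summing over the composition factors gives the second claim.
\end{proof}

\subsection{Counting}
For any $\lambda\in\Lambda$ define
\[
Z(\lambda)=\int_Jz^{\ell_V(y^\lambda n)/I}\,dn.
\]

\begin{thm}\label{thm:main}
For every $\lambda\in\Lambda$ we have $Z(\lambda)=t^{\la\rho,\lambda\ra}\la x^\lambda\ra$, where $q=zt^{-h}$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:characterization} to $c(\lambda)=t^{-\la\rho,\lambda\ra}Z(\lambda)$. An element of $J$ glues the trivial bundle, so $c(0)=1$.

Let $i\ge1$. Then $V$ is a representation of $\CP_i$. The group $J$ is an extension of $U_i(\Bk[[y]])$ by the group $\mathcal N$ attached to $\CP_i$, and we integrate over $\mathcal N$ first. By Lemma~\ref{lem:lift}, the function $Z$ is of the form $e$ considered in Lemma~\ref{lem:rank one}, with $L=L_i$. Since $\la\rho,\alpha_i^\vee\ra=1$, we have
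\[
c(\lambda+ja_i)=t^{-\la\rho,\lambda\ra}\,e_j.
\]
So Lemma~\ref{lem:rank one} gives \eqref{eq:relation}.

Let $i=0$. We apply the same argument to the representation $V'$ of $\CP_0$. Together with Lemma~\ref{lem:lattice} it gives
\[
Z(\lambda)=z^{\la\xi,\lambda\ra/I}\,e(\lambda),
\]
where now $e$ is as in Lemma~\ref{lem:rank one} with $L=L_0$ and $\alpha^\vee=-\vartheta^\vee$. Using $\la\rho,\vartheta^\vee\ra=h-1$ and $\la\xi,\vartheta^\vee\ra=I$ we find
\[
c(\lambda+ja_0)=q^jc(\lambda-j\vartheta^\vee)
=t^{-\la\rho,\lambda\ra}z^{\la\xi,\lambda\ra/I}\,\bigl(qt^{h}z^{-1}\bigr)^j\,e_j.
\]
The factor in parentheses is $1$, so Lemma~\ref{lem:rank one} again gives \eqref{eq:relation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:igusa}]
Lemma~\ref{lem:lift} with $\CP=G$ gives
\begin{equation}\label{eq:borel}
Z(\lambda)=\int_{U(\Bk[[y]])}F_V(y^\lambda v)\,dv.
\end{equation}
For dominant $\kappa$ we have $y^\kappa vy^{-\kappa}\in G(\Bk[[y]])$, so $Z(\kappa)=F_V(y^\kappa)$. The coefficients of this series are probabilities, so it converges at $z=t^{-s}$ for $\re s>0$. Now combine Lemma~\ref{lem:versal} with Theorem~\ref{thm:main}.
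\end{proof}

\subsection{An example}
The smallest case already describes a classical family of hypersurfaces.

\begin{cor}
The Igusa zeta function of the generic $n\times n$ Hankel determinant is
\[
\int_{O^{2n-1}}\bigl|\det(f_{i+j-1})_{i,j=1}^n\bigr|^s\,df
=\prod_{j=1}^n\frac{1-t^{1-2j-(j-1)s}}{1-t^{1-2j-js}}.
\]
\end{cor}

\begin{proof}
Take $G=\GL_2$ with its standard representation, so that $I=1$ and $h=2$. Let $S$ be the space of extensions $0\to\CO(-n)\to E\to\CO(n)\to0$. Then $H^1(E(-1))$ is the cokernel of $H^0(\CO(n-1))\to H^1(\CO(-n-1))$, which in monomial bases is the generic Hankel matrix.

The quotient of $\ad E$ by $\CO(-2n)$ is filtered by line bundles of non-negative degree. So the Kodaira--Spencer map is surjective everywhere. By Lemma~\ref{lem:versal}, \eqref{eq:borel} and Theorem~\ref{thm:main}, the integral equals $t^{-n}c_{-n}$, where $c_j=\la x^{j\alpha^\vee}\ra$ and $q=t^{-s-2}$.

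For $j\ge1$ the relations \eqref{eq:relation} read
\[
c_{-j}+c_{j-1}=tc_{1-j}+tc_j,\qquad
c_j+q^{2j-1}c_{1-j}=tq\,c_{j-1}+tq^{2j}c_{-j}.
\]
They are solved by $c_j=q^jc_{-j}$ and $(1-tq^j)c_{-j}=(t-q^{j-1})c_{1-j}$.
\end{proof}

For $n=2$ this is the known zeta function of a split ternary quadratic form; see \cite{I}.

\section{From the theta divisor to Macdonald polynomials}\label{sec:macdonald}

\subsection{Hecke modifications}
Put $G_0=G(\Bk[[y]])$. For $\bar g\in G(\Bk((y)))$ define $\tau(\bar g)$ by the Iwasawa decomposition $\bar g\in G_0\,y^{\tau(\bar g)}\,U(\Bk((y)))$. The spherical function is
\[
\omega(\bar g)=\int_{G_0}t^{\la\rho,\tau(\bar gn)\ra}x^{\tau(\bar gn)}\,dn.
\]
We use its standard properties \cite{Mac1}. It equals $\omega_\mu$ on $G_0y^\mu G_0$, and it satisfies
\begin{equation}\label{eq:spherical}
\int_{G_0}\omega(\bar g_1n\bar g_2)\,dn=\omega(\bar g_1)\,\omega(\bar g_2),
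\qquad
\omega(\bar g^{-1})(x)=\omega(\bar g)(x^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
By Lemma~\ref{lem:lift} the integral equals
\[
\int_{G_0}F_V(\bar gn)\,dn=\int_{G_0}\int_{U(\Bk[[y]])}F_V(\bar gnv)\,dv\,dn.
\]
Write $\bar gn\in G_0\,y^\tau v_0$ with $v_0\in U(\Bk((y)))$. Here $\tau\in\Lambda$ because $\mu\in\Lambda$. As in the proof of Lemma~\ref{lem:lift}, the image of $dv$ in $U(\Bk((y)))/U(\Bk[y^{-1}])$ is invariant under $U(\Bk((y)))$. So we may omit $v_0$, and the inner integral is $Z(\tau)$ by \eqref{eq:borel}. Theorem~\ref{thm:main} now turns the outer integral into $\la\omega(\bar g)\ra$.
\end{proof}

\subsection{The product}\label{ssec:product}
Let $G=\GL_N$ and $O=\Bk[[\pi]]$. We label nilpotent matrices by the sizes of their Jordan blocks, which is conjugate to the convention of \cite{M}. Let $\mathrm{Nilp}_\lambda$ be the set of $\GL_{|\lambda|}(O)$-conjugacy classes of nilpotent matrices over $O$ which have type $\lambda$ over $K$. For $\eta\in\mathrm{Nilp}_\lambda$ let $\beta(\eta)$ be the type of $\eta$ modulo $\pi$.

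In \cite[\S3]{M} each class is given a degree $\deg\eta\in\BZ_{\ge0}$ and a positive rational number $\weight\eta$. It is proved in \cite[\S5.6]{M} that
\begin{equation}\label{eq:mellit}
\sum_{\eta\in\mathrm{Nilp}_\lambda}u^{\deg\eta}\weight(\eta)\,\tilde H_{\beta(\eta)'}[X;t,0]
=\frac{\tilde H_{\lambda'}[X;t,u]}{\prod_{l\ne0}(1-u^lt^{-a-1})}.
\end{equation}
The product runs over the cells of $\lambda'$, with arm $a$ and leg $l$. Setting $X=1$ shows that the total weight is finite for $0\le u\le1$.

Now let $\lambda$ have at most $N$ parts. Choose $\eta$ at random with probability proportional to
\begin{equation}\label{eq:probability}
u^{\deg\eta}\weight(\eta)\prod_{i=0}^{l(\beta(\eta))-1}(1-t^{i-N}),
\end{equation}
where $l(\beta)$ is the number of parts of $\beta$. Regard $O^{|\lambda|}$ as an $A^+$-module on which $y$ acts by $\eta$. If \eqref{eq:probability} is not zero, this module is generated by $N$ elements. It is a torsion module of projective dimension at most one over the regular local ring $A^+$. So it is the cokernel of an $N\times N$ matrix $g(\eta)$ over $A^+$, which is invertible over $A$. The reduction of $g(\eta)$ lies in $G_0\,y^{\beta(\eta)}G_0$. We define
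\[
g_\lambda=n_1\,g(\eta)\,n_2,
\]
where $n_1,n_2\in G(A^+)$ are independent and Haar distributed.

\begin{lem}\label{lem:transform}
The expectation of $\omega(\bar g_\lambda)$ is
\[
p_\lambda(x)=P_\lambda(x;u,t^{-1})/P_\lambda(t^\rho;u,t^{-1}).
\]
\end{lem}

\begin{proof}
We use the notation of \cite{Mac2}. The modified polynomials satisfy
\[
\tilde H_{\lambda'}[X;t,u]=\tilde H_\lambda[X;u,t]=t^{n(\lambda)}J_\lambda\bigl[X/(1-t^{-1});u,t^{-1}\bigr],
\]
and $J_\beta(x;0,t^{-1})$ is the Hall--Littlewood polynomial $Q_\beta(x;t^{-1})$. Substitute $X=(1-t^{-1})(x_1+\cdots+x_N)$ in \eqref{eq:mellit}. The right side becomes a multiple of $P_\lambda(x;u,t^{-1})$. On the left, the principal specialization \cite[III.2, Example 1]{Mac2} gives
\[
t^{n(\beta)}Q_\beta(x;t^{-1})=t^{|\beta|(N-1)/2}\prod_{i=0}^{l(\beta)-1}(1-t^{i-N})\;\omega_\beta(x),
\]
where both sides are zero if $l(\beta)>N$. Comparing with \eqref{eq:probability}, we see that the expectation is a multiple of $P_\lambda(x;u,t^{-1})$. Its value at $x=t^\rho$ is $1$.
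\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The distribution of $g_\mu g_\nu g_\lambda^{-1}$ is invariant on the right under $G(A^+)$. The determinant of its reduction has order zero in $y$, so the type of this reduction lies in $\Lambda$. Theorem~\ref{thm:hecke}, \eqref{eq:spherical} and Lemma~\ref{lem:transform} therefore give
\begin{equation}\label{eq:triple}
Z^\lambda_{\mu\nu}(u,q)=\bigl\la p_\mu(x)\,p_\nu(x)\,p_\lambda(x^{-1})\bigr\ra.
\end{equation}

On symmetric Laurent polynomials, $\la\,\cdot\,\ra$ agrees with the normalized constant term for Macdonald's symmetric weight function \cite[\S5.1]{Mac3}. Hence, by \cite[VI.9]{Mac2}, for partitions of equal size we have
\[
\la P_\kappa(x;q,t)\,P_\lambda(x^{-1};q,t)\ra=0\qquad(\kappa\ne\lambda).
\]
For $\kappa=\lambda$ this series is not zero, because its value at $q=0$ is a $t$-multinomial coefficient. We may substitute a prime power for $t$ here, since the coefficients of $P_\lambda$ have denominators $1-q^at^{l+1}$ with $a,l\ge0$.

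Let $f$ be a symmetric Laurent polynomial of degree zero with numerical coefficients. By orthogonality, $\la f\ra$ is the coefficient of $P_{(d^N)}$ in $(x_1\cdots x_N)^df$ for large $d$, so it is rational in $q$. Thus \eqref{eq:triple} is a finite sum of products of a rational function of $u$ and a rational function of $q$. In particular it can be restricted to $u=q^{-1}$.

Finally, $P_\lambda(x;q^{-1},t^{-1})=P_\lambda(x;q,t)$ by \cite[VI.4]{Mac2}. Expanding $P_\mu P_\nu$ and using orthogonality, we obtain
\[
Z^\lambda_{\mu\nu}(q^{-1},q)=
\frac{f^\lambda_{\mu\nu}(q,t)\,\la P_\lambda(x)P_\lambda(x^{-1})\ra}{P_\mu(t^\rho)\,P_\nu(t^\rho)\,P_\lambda(t^\rho)},
\]
where all the polynomials have parameters $(q,t)$. Dividing by the same identity for the pair $(\lambda,\varnothing)$ completes the proof.
\end{proof}

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P.~Aluffi, L.~Mihalcea, J.~Sch\"urmann and C.~Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

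\bibitem[BFK]{BFK} A.~Braverman, M.~Finkelberg and D.~Kazhdan, \emph{Affine Gindikin--Karpelevich formula via Uhlenbeck spaces}, in Contributions in analytic and algebraic number theory, Springer, 2012.

\bibitem[BKP]{BKP} A.~Braverman, D.~Kazhdan and M.~Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016).

\bibitem[BN]{BN} D.~Bump and M.~Nakasuji, \emph{Casselman's basis of Iwahori vectors and the Bruhat order}, Canad. J. Math. \textbf{63} (2011).

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem[C]{C} I.~Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. \textbf{141} (1995).

\bibitem[HLRV]{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).

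\bibitem[I]{I} J.~Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP, 2000.

\bibitem[K1]{K1} M.~Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. \textbf{84} (1997).

\bibitem[K2]{K2} M.~Kapranov, \emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.

\bibitem[L]{L} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem[Mac1]{Mac1} I.~G.~Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971.

\bibitem[Mac2]{Mac2} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mac3]{Mac3} I.~G.~Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[M]{M} A.~Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

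\bibitem[S]{S} R.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989).

\end{thebibliography}

\end{document}
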